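\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\Ha}{\mathcal H^1}

\title[Critical measures and positive mother bodies]{Critical measures for balanced algebraic curves: existence of positive mother bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A mother body of an algebraic function is a measure, carried by finitely many points and analytic arcs, whose Cauchy transform is a branch of this function in each component of the complement of the support. B\o gvad and Shapiro conjectured that a positive mother body exists whenever the function has a branch $1/z+O(z^{-2})$ at infinity and its equation $\sum Q_i(z)\xi^i=0$ is \emph{balanced}, that is, $\deg Q_i\le i$. They proved this under three additional hypotheses. We prove the conjecture in full, and for every such branch.

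We read the equation as the variational identity of a critical measure, and obtain this measure as a limit of discrete critical measures. These are confined to a fixed disk by means of a Riccati equation, truncated at an order proportional to the number of points. We then show that the limit lives on a finite graph formed by trajectories of the quadratic differentials $-(\xi_i-\xi_j)^2dz^2$, where the $\xi_j$ are the branches of the function.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

\subsection{Historical background}

Different distributions of mass can create the same field at large distances, and inverse potential theory has long looked for the most concentrated one among them. Zidarov \cite{Zi} called it a mother body, and the notion was given a mathematical form by Gustafsson \cite{Gu}. In the plane, the field of a measure $\mu$ is its Cauchy transform
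\[
C^\mu(z)=\int\frac{d\mu(x)}{z-x}.
\]
To find a positive mother body is to cut the plane along a few arcs so that the field continues analytically to the complement and all its jumps correspond to positive mass.

Measures of this kind often arise as limits of zeros of polynomials, and the reason is variational. Mart\'{\i}nez-Finkelshtein and Rakhmanov \cite{MR} proved that weak limits of discrete saddle points of the logarithmic energy are \emph{critical measures}. They also showed that the variational condition, tested with the Cauchy kernel, becomes a quadratic equation for $C^\mu$. Mart\'{\i}nez-Finkelshtein and Silva \cite{MS} carried this idea to equations of higher degree. For their vector energy the Cauchy kernel produces a cubic equation with solutions $\xi_1,\xi_2,\xi_3$, and the measures sit on trajectories of $-(\xi_i-\xi_j)^2dz^2$. Their work also shows how hard the opposite direction is. To recover the measures from a one-parameter family of cubics, they have to follow the critical graph through all its phase transitions.

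For a general algebraic equation there is no measure to recover. B\o gvad and Shapiro \cite{BS} singled out a large class of equations, of arbitrary degree, for which they conjectured that a positive mother body always exists. The class comes from the study of polynomial eigenfunctions of differential operators. Bergkvist and Rullg\aa rd \cite{BR} had treated $Q(z)\xi^k=1$, with $Q$ monic of degree $k$, and Borcea, B\o gvad and Shapiro \cite{BBS} had treated operator pencils of general type. Building on the latter, the conjecture was proved in \cite{BS} for the so-called excellent balanced equations, defined below. As far as we know this has remained the most general result, and it is the form in which the statement is used in the recent paper \cite{Sh}. Our purpose is to prove the conjecture without restrictions.

\subsection{Main results: existence of mother bodies}

By an \emph{analytic arc} we mean the image of $[0,1]$ under an injective map that is real-analytic in a neighborhood of $[0,1]$. Its derivative may vanish at the endpoints. Such arcs are compact semianalytic curves. Let
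\[
P(z,\xi)=\sum_{i=0}^kQ_i(z)\xi^i,\qquad Q_k\ne0,
\]
be an irreducible polynomial with complex coefficients. We consider solutions of $P(z,f(z))=0$ that are holomorphic at infinity, with
\begin{equation}\label{branch}
f(z)=\frac az+O(z^{-2}),\qquad z\to\infty .
\end{equation}
Such a solution is a \emph{positive branch} if $a>0$, and a \emph{probability branch} if $a=1$.

\begin{definition}[see \cite{BS}]
A real measure $\mu$ is a \emph{mother body} of $f$ if
\begin{itemize}
\item $\supp\mu$ is a finite union of points and analytic arcs;
\item $C^\mu=f$ near infinity, and in each component of $\C\setminus\supp\mu$ the function $C^\mu$ is an analytic continuation of $f$.
\end{itemize}
The polynomial $P$ is \emph{balanced} if $\deg Q_i\le i$ for all $i$, with equality for at least one $i$.
\end{definition}

The B\o gvad--Shapiro conjecture asserts that an irreducible balanced polynomial with a probability branch admits a positive mother body. Such a polynomial is \emph{excellent} if in addition
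\begin{enumerate}
\item[(E1)] the monomial $z^k\xi^k$ is present in $P$;
\item[(E2)] the probability branch is unique;
\item[(E3)] there is no other positive branch.
\end{enumerate}

\begin{thm}\label{thm:main}
Let $P$ be irreducible and balanced. Then every positive branch of $P$ has a positive mother body. More generally, a branch \eqref{branch} has a mother body if and only if $a\in\R$, and in this case it has one of constant sign.
\end{thm}

\begin{example}
The polynomial
\[
P(z,\xi)=(z\xi-1)^2(2z\xi-1)+\xi^2+\xi^4
\]
is balanced. It is irreducible, because it is a cubic in $z$ with coprime coefficients whose three roots form a single cycle at $\xi=\infty$. It has two probability branches $z^{-1}\pm iz^{-2}+\cdots$ and a positive branch with $a=1/2$. Thus all of (E1)--(E3) fail. By Theorem~\ref{thm:main}, each of the three branches has a positive mother body.
\end{example}

\begin{remark}
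The degree condition cannot be relaxed. For $d\ge1$ let $f(z)=\sum_{j=0}^dm_j/(z-j)$, where the $m_j$ are nonzero, add up to $1$, and are not all real. The equation of $f$ satisfies $\deg Q_i\le i+d$. The only measure with Cauchy transform $f$ is $\sum m_j\delta_j$, which is not real.
\end{remark}

We obtain the mother body as a critical measure. Write $g[x_1,\dots,x_i]$ for the divided difference of a function $g$. For a compactly supported probability measure $\mu$, put
\begin{equation}\label{Dh}
\mathcal D_h(\mu)=\sum_{i=1}^k\int (Q_ih)[x_1,\dots,x_i]\,d\mu(x_1)\cdots d\mu(x_i),
\qquad h_z(x)=\frac1{z-x}.
\end{equation}
For $k=2$, $\mathcal D_h$ is, up to sign, the variation of a weighted logarithmic energy along the vector field $Q_2h$, as in \cite{MR,MS}. We say that $\mu$ is \emph{critical} for $P$ if $\mathcal D_{h_z}(\mu)=0$ for almost every $z$. Here and below, ``almost every'' refers to area.

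In \cite{MS} the Cauchy kernel leaves a polynomial remainder that depends on unknown moments of the measure. For balanced equations this remainder is an explicit constant (Lemma~\ref{lem:variation}). Hence, when $P$ has a probability branch, being critical is equivalent to $P(z,C^\mu(z))=0$ a.e.

\begin{thm}\label{thm:discrete}
Let $P$ be irreducible and balanced, and let $f$ be a probability branch. There are $R>0$, an integer $L\ge k$ and, for all large $n$, a monic polynomial $p_n$ of degree $n$ such that:
\begin{enumerate}
\item[(i)] $p_n$ solves an equation
\begin{equation}\label{ode}
\sum_{i=0}^LQ_{i,n}(z)\,n^{-i}p_n^{(i)}(z)=0,
\end{equation}
where $\deg Q_{i,n}\le i$, the coefficients of $Q_{i,n}-Q_i$ are $O(1/n)$, and $Q_i=0$ for $i>k$;
\item[(ii)] all zeros of $p_n$ lie in $|z|\le R$, and $p_n'/(np_n)\to f$ uniformly for $|z|\ge2R$.
\end{enumerate}
Every weak limit $\mu$ of the normalized zero counting measures of $p_n$ is critical for $P$, and $C^\mu=f$ near infinity.
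\end{thm}

The use of equations like \eqref{ode} goes back to \cite{BR,BBS}, and the difficulty lies in (ii). Without (E2), the branch $f$ may be tangent to other branches at infinity. Without (E3), the recurrence for the coefficients of $p_n$ may contain small divisors. It is known that such resonances strongly affect the zeros; see \cite{KM} for Laguerre polynomials. We treat the two difficulties separately, one in the first $\delta n$ coefficients of $p_n$ and the other in the remaining ones. Hypothesis (E1) plays no role in this approach. We make no claim about uniqueness of the limit.

\subsection{Main results: structure of the support}

A weak limit of discrete measures comes with no information on its support. The next theorem supplies it, and does not require $P$ to be balanced.

\begin{thm}\label{thm:support}
Let $\mu$ be a finite positive measure with compact support. Suppose that $P(z,C^\mu(z))=0$ a.e.\ for some nonzero polynomial $P$. Then $\supp\mu$ is a finite union of points and analytic arcs.

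Near each of its points, with finitely many exceptions, $\supp\mu$ is a single arc, and $C^\mu$ equals two different branches $\xi_i$, $\xi_j$ of $P=0$ on its two sides. This arc is a trajectory of $-(\xi_i-\xi_j)^2dz^2$, that is, $\re\int^z(\xi_i-\xi_j)\,dz$ is constant on it, and there
\[
d\mu=\frac1{2\pi}|\xi_i-\xi_j|\,|dz|.
\]
\end{thm}

The closest earlier results are those of Borcea and B\o gvad \cite{BB} and of Bj\"ork, Borcea and B\o gvad \cite{BBB}. The latter gives the decomposition into arcs when $\supp\mu$ is known to have zero area. It is used in this form in \cite{MS}, where that hypothesis is expected to be superfluous. Our proof is independent of these results. Instead of tracing the graph of trajectories, we bound the number of its vertices.

\subsection{Structure of the rest of the paper}

Theorem~\ref{thm:discrete} is proved in Section~\ref{sec:critical}. Theorem~\ref{thm:support} is proved in Section~\ref{sec:support}, which ends with the proof of Theorem~\ref{thm:main}. The two sections can be read independently. Appendix~\ref{app} states the textbook facts that we use.

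\section{Critical measures for a balanced equation}\label{sec:critical}

In this section $P$ and $f$ are as in Theorem~\ref{thm:discrete}, and $\hbar=1/n$. The letter $M$ denotes positive constants that depend only on $P$ and $f$ and may change from line to line.

Since $P$ is balanced, we can write
\begin{equation}\label{bl}
P(z,\xi)=\sum_{l=0}^kb_l(z\xi)\,\xi^l
\end{equation}
with polynomials $b_l$. Here $b_0(s)=\sum_iq_is^i\not\equiv0$, where $q_i$ is the coefficient of $z^i$ in $Q_i$. Letting $z\to\infty$ in $P(z,f(z))=0$ gives $b_0(1)=0$.

\subsection{Variation with the Cauchy kernel}

\begin{lem}\label{lem:variation}
Let $\mu$ be a compactly supported probability measure. If $\int|h_z|\,d\mu<\infty$, which is true for a.e.\ $z$, then
\[
P(z,C^\mu(z))=b_0(1)+\mathcal D_{h_z}(\mu)=\mathcal D_{h_z}(\mu).
\]
\end{lem}

\begin{proof}
We have $h_z[x_1,\dots,x_i]=h_z(x_1)\cdots h_z(x_i)$. The function $(Q_i(z)-Q_i(x))h_z(x)$ is a polynomial in $x$ of degree at most $i-1$, in which $x^{i-1}$ has coefficient $q_i$. Taking divided differences,
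\[
Q_i(z)\,h_z(x_1)\cdots h_z(x_i)=(Q_ih_z)[x_1,\dots,x_i]+q_i .
\]
Integrate, sum over $i\ge1$, and add $Q_0=q_0$.
\end{proof}

Equation \eqref{ode} is a discrete form of the same identity, with the diagonal terms left out. The next statement is essentially known \cite{BR,BBS}; we include a proof.

\begin{prop}\label{prop:limit}
Suppose that the polynomials $p_n$ satisfy (i) of Theorem~\ref{thm:discrete} and have uniformly bounded zeros. Then every weak limit $\mu$ of their normalized zero counting measures $\mu_n$ is critical.
\end{prop}

\begin{proof}
Let $x_1,\dots,x_n$ be the zeros of $p_n$. Then
\[
\hbar^i\,\frac{p_n^{(i)}(z)}{p_n(z)}=\hbar^i\sum h_z(x_{a_1})\cdots h_z(x_{a_i}),
\]
where the sum is over $i$-tuples of distinct indices. The sum over all $i$-tuples gives $C^{\mu_n}(z)^i$. The two expressions agree for $i\le1$, and for $i\ge2$ they differ by at most $\binom i2B_nA_n^{i-2}$, where
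\[
A_n(z)=\hbar\sum_a|h_z(x_a)|,\qquad B_n(z)=\hbar^2\sum_a|h_z(x_a)|^2 .
\]
On any disk, $A_n$ is bounded in $L^1$, and the integral of $B_n^{3/4}\le\hbar^{3/2}\sum_a|h_z(x_a)|^{3/2}$ is $O(\hbar^{1/2})$. So the difference tends to zero locally in measure. Along the convergent subsequence, $C^{\mu_n}\to C^\mu$ in $L^1_{\rm loc}$. Dividing \eqref{ode} by $p_n$ and passing to the limit, we get $P(z,C^\mu(z))=0$ a.e. Now apply Lemma~\ref{lem:variation}.
\end{proof}

\subsection{The differential operator}

Put $t=1/z$ and
\[
\varphi(t)=zf(z),\qquad F(t,\phi)=P(z,\phi/z)=\sum_{l=0}^kb_l(\phi)(t\phi)^l .
\]
Then $\varphi$ is holomorphic at $t=0$, $\varphi(0)=1$ and $F(t,\varphi(t))=0$. Since $P$ is irreducible, $\partial_\xi P(z,f(z))$ does not vanish identically. Therefore
\begin{equation}\label{defm}
\partial_\phi F(t,\varphi(t))=t^mG(t),\qquad G(0)\ne0,
\end{equation}
for an integer $m\ge0$. We fix $r\in(0,1)$ such that $\varphi$, $G$ and $1/G$ are holomorphic in a neighborhood of $|t|\le r$.

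Given parameters $\eta\in\C$ and $\varepsilon=(\varepsilon_1,\dots,\varepsilon_m)\in\C^m$, and with $\partial=d/dz$, define
\begin{equation}\label{defT}
T=\sum_{l=0}^kb_l(\hbar z\partial)\,(\hbar\partial)^l+\eta\,(\hbar z\partial-1)+\sum_{l=1}^m\varepsilon_l(\hbar\partial)^l .
\end{equation}
We will choose $\eta$ to control the small divisors, and then $\varepsilon$ to compensate for the zero of order $m$ in \eqref{defm}.

Let $L=\max(k,m)$. If $\eta$ and $\varepsilon$ are $O(1/n)$, then $Tp=0$ is an equation of the form \eqref{ode}. Indeed, $(z\partial)^j$ equals $z^j\partial^j$ plus a combination of the $z^i\partial^i$ with $i<j$.

On powers of $z$ we have $Tz^s=\sum_{l=0}^Le_l(s)z^{s-l}$, where
\begin{equation}\label{el}
\begin{aligned}
e_0(s)&=b_0(\hbar s)+\eta(\hbar s-1),\\
e_l(s)&=\bigl(b_l(\hbar(s-l))+\varepsilon_l\bigr)\,\hbar^l\,s(s-1)\cdots(s-l+1),\qquad l\ge1,
\end{aligned}
\end{equation}
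with $b_l=0$ for $l>k$ and $\varepsilon_l=0$ for $l>m$. If $|\eta|,|\varepsilon|\le1$, then $|e_l(s)|\le M$ for all $l$ and $s=0,\dots,n$.

\begin{lem}\label{lem:divisors}
For every $n$ there is $\eta$ with $|\eta|=1/n$ such that
\[
\prod_{s=0}^{n-1}\min(1,|e_0(s)|)\ge e^{-Mn}.
\]
\end{lem}

\begin{proof}
The factors $e_0(s)$ are uniformly bounded, so it is enough to estimate $\prod|e_0(s)|$ from below. Write $b_0(x)=(x-1)b(x)$, and let $\alpha_1,\dots,\alpha_d$ be the zeros of $b\not\equiv0$. Then
\[
e_0(s)=(\hbar s-1)\bigl(b(\hbar s)+\eta\bigr),\qquad \prod_{s=0}^{n-1}(1-\hbar s)=\frac{n!}{n^n}\ge e^{-n}.
\]
The mean of $\log|b(x)+\eta|$ over the circle $|\eta|=\hbar$ is $\log\max(|b(x)|,\hbar)$. Hence for some $\eta$ on this circle,
\[
\prod_{s=0}^{n-1}|b(\hbar s)+\eta|\ge\prod_{s=0}^{n-1}\max(|b(\hbar s)|,\hbar).
\]
For $x\in[0,1]$ we have
\[
\max(|b(x)|,\hbar)\ge M^{-1}\prod_{i=1}^d\max(|x-\alpha_i|,\hbar).
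\]
This is clear if all $|x-\alpha_i|\ge\hbar$. Otherwise one factor on the right equals $\hbar$ and the others are bounded.

Finally, order the points $\hbar s$ by increasing distance to $\alpha_i$. The $j$-th distance is at least $(j-1)\hbar/2$, so its maximum with $\hbar$ is at least $j\hbar/3$. Thus
\[
\prod_{s=0}^{n-1}\max(|\hbar s-\alpha_i|,\hbar)\ge \frac{n!}{(3n)^n}\ge(3e)^{-n}.\qedhere
\]
\end{proof}

From now on $\eta$ is given by this lemma. Note that $e_0$ does not depend on $\varepsilon$.

\subsection{The truncated Riccati equation}

Let $\Phi$ be holomorphic in a neighborhood of $|t|\le r$, with $\Phi(0)=1$. Put
\begin{equation}\label{defy}
y(z)=z^nY(t),\qquad Y(t)=\exp\left(n\int_0^t\frac{1-\Phi(\tau)}{\tau}\,d\tau\right),
\end{equation}
so that $\hbar zy'/y=\Phi$. With $\theta=t\,d/dt$ and $X=\Phi-\hbar\theta$, we have for any function $g(t)$
\[
\hbar z\partial\,(yg)=y\,Xg,\qquad \hbar\partial\,(yg)=y\,tXg .
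\]
Consequently $Ty=y\,\mathcal F(\Phi,\varepsilon)$, where
\begin{equation}\label{riccati}
\mathcal F(\Phi,\varepsilon)=\sum_{l=0}^kb_l(X)(tX)^l\,1+\eta(\Phi-1)+\sum_{l=1}^m\varepsilon_l(tX)^l\,1 .
\end{equation}
The value of $\mathcal F$ at $t=0$ is $b_0(1)=0$.

The equation $\mathcal F=0$ is a singular perturbation of $F(t,\Phi)=0$. Modulo $t^{\delta n}$, however, the operator $\hbar\theta$ has norm at most $\delta$, and the perturbation becomes regular.

\begin{prop}\label{prop:riccati}
There is $\delta\in(0,1)$ with the following property. For all large $n$, and $J=\lfloor\delta n\rfloor$, there exist $\varepsilon\in\C^m$ and a polynomial $\psi(t)=\sum_{j\ge1}\psi_jt^j$ such that
\[
\mathcal F(\varphi+\psi,\varepsilon)=O(t^{J+1})\quad\text{as }t\to0,\qquad
\sum_j|\psi_j|r^j+|\varepsilon|\le\frac Mn .
\]
\end{prop}

\begin{proof}
In this proof the constants do not depend on $n$, $J$ or $\delta$, and $n$ is so large that $J>m$. Let $\mathcal A=\C[[t]]/(t^{J+1})$, with the norm $\|g\|=\sum_{j\le J}|g_j|r^j$. This is a Banach algebra, and $\hbar\theta$ acts on it with norm at most $\hbar J\le\delta$. A fixed function holomorphic in a neighborhood of $|t|\le r$ has norm bounded independently of $J$.

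Let $\mathcal X$ be the space of pairs $x=(\psi,\varepsilon)$, where $\psi$ is in the span of $t,\dots,t^{J-m}$, with the norm $\|x\|=\|\psi\|+|\varepsilon|$. Formula \eqref{riccati} defines a polynomial map
\[
\mathcal N:\mathcal X\to t\mathcal A,\qquad \mathcal N(\psi,\varepsilon)=\mathcal F(\varphi+\psi,\varepsilon).
\]
We compare it with the linear map $\Lambda:\mathcal X\to t\mathcal A$,
\[
\Lambda(\psi,\varepsilon)=t^mG\psi+\sum_{l=1}^m\varepsilon_l(t\varphi)^l .
\]

First, $\Lambda$ is invertible and $\|\Lambda^{-1}\|\le M_1$. Indeed, let $g\in t\mathcal A$. Since $t^mG\psi=O(t^{m+1})$ and $(t\varphi)^l=t^l+\cdots$, the coefficients of $t,\dots,t^m$ in $\Lambda(\psi,\varepsilon)=g$ give a fixed triangular system for $\varepsilon$, with unit diagonal. Then $\psi$ must be the truncation at degree $J-m$ of
\[
G^{-1}t^{-m}\Bigl(g-\sum_l\varepsilon_l(t\varphi)^l\Bigr).
\]
Both steps are bounded uniformly in $J$.

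Next, expand \eqref{riccati} into a fixed finite number of words in the operators $t$, $\Phi$ and $\hbar\theta$, applied to $1$. For $\|x\|\le1$, each word that contains $\hbar\theta$ contributes at most $M\delta$ to the differential of $\mathcal N$. The other words add up to
\[
F(t,\Phi)+\eta(\Phi-1)+\sum_{l=1}^m\varepsilon_l(t\Phi)^l .
\]
By \eqref{defm}, the differential of this expression at $x=0$, with $\eta$ replaced by $0$, is $\Lambda$. Therefore
\begin{equation}\label{diffbound}
\|d\mathcal N(x)-\Lambda\|\le M_2(\|x\|+\delta+\hbar),\qquad\|x\|\le1 .
\end{equation}

Finally, $F(t,\varphi)=0$. So $\mathcal N(0)$ is the sum of $\eta(\varphi-1)$ and finitely many terms $\hbar^jg(t)$, where $j\ge1$ and $g$ is a fixed polynomial in $t,\varphi,\theta\varphi,\theta^2\varphi,\dots$. Hence $\|\mathcal N(0)\|\le M_3\hbar$.

Choose $\delta\in(0,1)$ with $3M_1M_2\delta\le1/2$. For large $n$ we have $\hbar\le\delta$ and $2M_1M_3\hbar\le\delta$. By \eqref{diffbound}, the map $x\mapsto x-\Lambda^{-1}\mathcal N(x)$ is then a contraction, with ratio $1/2$, of the ball $\|x\|\le2M_1M_3\hbar$ into itself. Its fixed point is the required pair.
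\end{proof}

\subsection{Confinement of the zeros}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
Take $\varepsilon$ and $\Phi=\varphi+\psi$ from Proposition~\ref{prop:riccati}, and define $y$ and $Y=\sum_jY_jt^j$ by \eqref{defy}. The integral in \eqref{defy} is bounded uniformly in $n$, so
\begin{equation}\label{Ybound}
e^{-Mn}\le|Y(t)|\le e^{Mn}\quad(|t|\le r),\qquad |Y_j|\le e^{Mn}r^{-j}.
\end{equation}

We look for $p_n=\sum_{j=0}^nc_jz^{n-j}$. Since $T$ does not raise the degree of a polynomial, $Tp_n=0$ is equivalent to
\begin{equation}\label{rec}
\sum_{l=0}^{\min(L,j)}e_l(n-j+l)\,c_{j-l}=0,\qquad j=0,\dots,n .
\end{equation}
Set $c_j=Y_j$ for $j\le J$; in particular $c_0=1$. Then \eqref{rec} holds for $j\le J$, because $Ty=z^n\,O(t^{J+1})$. For $J<j\le n$ we use \eqref{rec} to define $c_j$. This is possible since $e_0(n-j)\ne0$ by Lemma~\ref{lem:divisors}. Thus $Tp_n=0$, and (i) holds.

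For $J<j\le n$, the recurrence gives
\[
\max_{i\le j}|c_i|\le\frac{M}{\min(1,|e_0(n-j)|)}\,\max_{i<j}|c_i| .
\]
Together with \eqref{Ybound} and Lemma~\ref{lem:divisors}, this yields $|c_j|\le e^{Mn}$ for all $j$.

This crude bound is sufficient, because $z^{-n}p_n$ and $Y$ agree up to order $J$. For $|t|\le\rho\le r/2$ we have
\[
\left|\frac{p_n(z)}{y(z)}-1\right|\le e^{Mn}\sum_{j>J}\left(\frac\rho r\right)^j\le2e^{Mn}\left(\frac\rho r\right)^{\delta n}.
\]
Fix $\rho$ so small that the right-hand side is at most $2e^{-n}$, and put $R=1/\rho$. Then $p_n$ has no zeros in $|z|\ge R$. By Cauchy's estimate, uniformly for $|z|\ge2R$,
\[
\frac{p_n'(z)}{np_n(z)}=\frac{\Phi(1/z)}z+O(e^{-n})=f(z)+O(1/n).
\]
This proves (ii). The last assertion of the theorem follows from (ii) and Proposition~\ref{prop:limit}.
\end{proof}

\section{Global structure of the support}\label{sec:support}

In this section $\mu$ and $P$ are as in Theorem~\ref{thm:support}. Removing repeated factors and factors that depend only on $z$, we may assume that $P$ has degree $k\ge1$ in $\xi$ and has $k$ distinct finite roots for every $z$ outside a finite set $\Sigma$. We write
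\[
S=\supp\mu,\qquad u(z)=\int\log|z-x|\,d\mu(x),
\]
so that $2\partial_zu=C^\mu$, $\partial_{\bar z}C^\mu=\pi\mu$ and $\Delta u=2\pi\mu$ in the sense of distributions.

On a simply connected domain in $\C\setminus\Sigma$, let $\xi_1,\dots,\xi_k$ be the branches of $P=0$. Let $u_j$ be harmonic functions with $2\partial_zu_j=\xi_j$, and put $v_j=\nabla u_j$. Under the identification $\R^2=\C$ we have $v_j=\overline{\xi_j}$. If $\chi_j$ is the characteristic function of the set where $C^\mu=\xi_j$, then
\begin{equation}\label{gradu}
\nabla u=\sum_j\chi_jv_j\quad\text{a.e.}
\end{equation}
In particular, $u$ is locally Lipschitz in $\C\setminus\Sigma$.

\subsection{Jumps of the Cauchy transform}

The device of composing a holomorphic function with a regularization of $C^\mu$ comes from \cite{BR}, where it is used with the logarithm. We use it with interpolation polynomials.

\begin{lem}\label{lem:bv}
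On any disk in $\C\setminus\Sigma$, the functions $\chi_j$ have locally bounded variation. With the interfaces $\Gamma_{ij}$ of \eqref{cacc},
\begin{equation}\label{density}
\mu=\frac1{2\pi}\sum_{i<j}|\xi_i-\xi_j|\,\Ha|_{\Gamma_{ij}} .
\end{equation}
Moreover, every point of $\C\setminus\Sigma$ has a neighborhood in which $u+M|z|^2$ is convex for some constant $M$.
\end{lem}

\begin{proof}
Let
\[
\ell_j(z,\xi)=\prod_{i\ne j}\frac{\xi-\xi_i(z)}{\xi_j(z)-\xi_i(z)},
\]
so that $\chi_j=\ell_j(z,C^\mu(z))$ a.e. Let $C_\epsilon$ and $\mu_\epsilon$ be standard mollifications of $C^\mu$ and $\mu$. The functions $C_\epsilon$ are locally uniformly bounded and converge a.e., so $\ell_j(z,C_\epsilon)\to\chi_j$ in $L^1_{\rm loc}$. Since $\ell_j$ is holomorphic in both variables,
\[
\partial_{\bar z}\bigl[\ell_j(z,C_\epsilon(z))\bigr]=\pi\,(\partial_\xi\ell_j)(z,C_\epsilon(z))\,\mu_\epsilon(z),
\]
which is bounded in $L^1_{\rm loc}$. Hence $\partial_{\bar z}\chi_j$ is a measure. As $\chi_j$ is real, both of its partial derivatives are measures.

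By \eqref{gradu} and \eqref{cacc}, the distributional Hessian of $u$ is
\[
D^2u=\sum_j\chi_jD^2u_j+\sum_{i<j}(v_j-v_i)\otimes\nu_{ij}\,\Ha|_{\Gamma_{ij}} .
\]
It is symmetric, so $v_j-v_i$ is parallel to $\nu_{ij}$ at $\Ha$-almost every point of $\Gamma_{ij}$. Its trace is $2\pi\mu\ge0$, so in fact $v_j-v_i=|\xi_i-\xi_j|\,\nu_{ij}$. This gives \eqref{density}. It also shows that the second sum is positive semidefinite. The first sum is locally bounded, and the last assertion follows.
\end{proof}

For $z\notin\Sigma$, let $\K(z)$ be the subdifferential of $u$ at $z$, that is, the subdifferential of $u+M|z|^2$ translated by $-2Mz$. By \eqref{gradu} and Appendix~\ref{app:convex}, it has two properties:
\begin{enumerate}
\item[\textbf{K.1}] $\K(z)$ is the convex hull of some of the points $v_j(z)$.
\item[\textbf{K.2}] If $v_j(z_0)\notin\K(z_0)$, then $\chi_j=0$ a.e.\ near $z_0$.
\end{enumerate}

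\subsection{Local structure inside a cell}

Fix an open disk $\mathbb D\supset S$. For $z\in\mathbb D\setminus\Sigma$, count the collinear triples among the $k$ roots of $P(z,\cdot)$. The level sets of this number are semialgebraic, and we decompose them as in Appendix~\ref{app:semialg}. The two-dimensional pieces will be called \emph{cells}. There are finitely many cells, and they cover $\mathbb D$ up to a set of zero area. Each is the image of $(0,1)^2$ under a semialgebraic analytic diffeomorphism.

Let $V$ be a cell. It is simply connected, so $\xi_j$, $u_j$ and $v_j$ are defined on all of $V$. Each determinant
\begin{equation}\label{dets}
\det(v_j-v_i,\,v_l-v_i)
\end{equation}
is real-analytic, and the number of those that vanish is the same at all points of $V$. Therefore:
\begin{enumerate}
\item[\textbf{K.3}] Each determinant \eqref{dets} either vanishes identically on $V$ or has a constant nonzero sign. In the first case, if $i\ne l$, the holomorphic function $(\xi_j-\xi_i)/(\xi_l-\xi_i)$ is real, and hence constant.
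\end{enumerate}

We call the components of $V\setminus S$ \emph{faces}. On each face $u=u_j+\text{const}$ for a single index $j$, the \emph{label} of the face. A point $z\in V$ is a \emph{vertex} if $\K(z)$ has nonempty interior.

\begin{lem}\label{lem:local}
Let $z_0\in V$.
\begin{enumerate}
\item[(i)] $\K(z_0)$ is a single point if and only if $z_0\notin S$.
\item[(ii)] If $\K(z_0)$ is a segment $[v_i(z_0),v_l(z_0)]$ with $i\ne l$, then near $z_0$ we have $u=\max(u_i+c_i,u_l+c_l)$ for some constants $c_i,c_l$, and $S$ is the level curve of $u_l-u_i$ through $z_0$.
\item[(iii)] The vertices have no accumulation point in $V$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $\K(z_0)=\{v_j(z_0)\}$, then $u=u_j+\text{const}$ near $z_0$ by \textbf{K.2}. Conversely, $u$ is smooth off $S$.

(ii) By \textbf{K.2} and \textbf{K.3}, the only branches that occur near $z_0$ have the form $\xi_j=\xi_i+t_j(\xi_l-\xi_i)$ with constants $t_j\in[0,1]$. Use $\sigma=u_l-u_i$ and its harmonic conjugate as local conformal coordinates. In these coordinates the gradient of $u-u_i$ equals one of the vectors $(t_j,0)$ a.e. So on a small square $u-u_i=g(\sigma)$, where $g'$ takes finitely many values. Subharmonicity makes $g$ convex, hence piecewise linear. Its one-sided slopes at $\sigma(z_0)$ are $0$ and $1$, by the form of $\K(z_0)$.

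(iii) Work in a small closed disk on which $u+M|z|^2$ is convex. By \textbf{K.1} and \textbf{K.3}, the area of $\K(z)$ is bounded below by a positive constant at the vertices in this disk. The subdifferentials of a convex function at different points have disjoint interiors, and here they all lie in a bounded set. So there are only finitely many such vertices.
\end{proof}

The components of $S\cap V$ with the vertices removed will be called \emph{edges}. By Lemma~\ref{lem:local}, the edges form a locally finite family away from the vertices. Along an edge, the two adjacent labels $i\ne l$ stay the same, and the edge is an open subarc of a level curve of $u_l-u_i$. This function has no critical points in $V$, and by the maximum principle it has no closed level curves. Hence each of the two ends of an edge either is a vertex or leaves every compact subset of $V$, and the two ends cannot be the same vertex. Lemma~\ref{lem:local}(ii) also gives the following rule:
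\begin{enumerate}
\item[\textbf{K.4}] If a curve with tangent vector $\tau$ crosses an edge transversally, from label $i$ to label $l$, then $\langle\tau,v_l-v_i\rangle>0$.
\end{enumerate}

\begin{lem}\label{lem:vertex}
A small neighborhood of a vertex $z_0$ meets only finitely many edges, all of which end at $z_0$. Let $j_1,\dots,j_d$ be the labels of the sectors between them, in counterclockwise order. Then $v_{j_1}(z_0),\dots,v_{j_d}(z_0)$ are the corners of the polygon $\K(z_0)$, in counterclockwise order. In particular, $3\le d\le k$.
\end{lem}

\begin{proof}
Take a closed disk in $V$, centered at $z_0$ and containing no other vertex. Every edge that meets the disk also meets its boundary circle, so there are finitely many such edges. In a smaller disk only those that end at $z_0$ remain. There are at least two of them. Indeed, $u$ is not differentiable at $z_0$, and the two sides of an edge carry different labels.

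Suppose that two consecutive edges, separating the labels $i,j$ and $j,l$, leave $z_0$ in the same direction. Then $v_i(z_0)$, $v_j(z_0)$, $v_l(z_0)$ are collinear. By \textbf{K.3}, the functions $u_j-u_i$ and $u_l-u_j$ have the same level curves. So the two edges coincide near $z_0$, a contradiction.

Thus every sector has a positive opening. For directions inside the $s$-th sector, the directional derivative of $u$ at $z_0$ is the linear form $\langle v_{j_s}(z_0),\cdot\rangle$. These forms differ in adjacent sectors. The directional derivative is the support function of $\K(z_0)$, so the tangent cones of the sectors are the normal cones at the corners of $\K(z_0)$.
\end{proof}

\subsection{Counting the vertices}

So far, nothing prevents the edges from accumulating at the boundary of a cell. We exclude this by a discrete form of Green's formula.

\begin{prop}\label{prop:finite}
Each cell contains finitely many vertices, edges and faces.
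\end{prop}

\begin{proof}
Let $\Psi:(0,1)^2\to V$ be a semialgebraic analytic diffeomorphism, and consider the sets $\Omega=\Psi([s_1,s_2]\times[t_1,t_2])$. There are countably many vertices and edges. By Sard's theorem we can exhaust $V$ by sets $\Omega$ such that $\partial\Omega$ avoids the vertices, meets the edges transversally, and has no corner on $S$. Let $\Omega$ be such a set.

\emph{Step 1: crossings of the boundary.} The functions
\[
\langle\partial_s\Psi,(v_l-v_i)\circ\Psi\rangle,\qquad\langle\partial_t\Psi,(v_l-v_i)\circ\Psi\rangle
\]
are semialgebraic. So there is $N$, independent of $\Omega$, such that each side of $\Omega$ splits into at most $N$ intervals, possibly reduced to points, on which all of them have constant sign. Let $\tau$ be the tangent vector of a side. On each such interval, the relation $\langle\tau,v_i\rangle<\langle\tau,v_l\rangle$ is a fixed strict partial order on the labels. By \textbf{K.4}, the label increases in this order at every crossing. Hence $\partial\Omega$ meets $S$ in at most $4Nk$ points.

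\emph{Step 2: vertices.} Fix $z_*\in V$ and put $v_j^*=v_j(z_*)$. The set $S\cap\Omega$ is a finite graph, whose arcs end at vertices or on $\partial\Omega$. To an oriented arc with label $i$ on its right and label $l$ on its left, assign the weight $\det(v_i^*,v_l^*)$. The weight changes sign when the orientation is reversed.

At a vertex $z_0$, in the notation of Lemma~\ref{lem:vertex} and with $j_{d+1}=j_1$, the weights of the outgoing arcs add up to
\[
\sum_{s=1}^d\det\bigl(v^*_{j_s},v^*_{j_{s+1}}\bigr)=\sum_{s=2}^{d-1}\det\bigl(v^*_{j_s}-v^*_{j_1},\,v^*_{j_{s+1}}-v^*_{j_1}\bigr).
\]
By Lemma~\ref{lem:vertex}, every determinant on the right is positive when evaluated at $z_0$ instead of $z_*$. By \textbf{K.3} it is positive at $z_*$ as well. So the sum is at least $\kappa$, the smallest nonzero absolute value of the determinants \eqref{dets} at $z_*$.

Now sum over all vertices in $\Omega$. The arcs that join two vertices cancel, and Step 1 gives
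\[
\kappa\cdot\#\{\text{vertices in }\Omega\}\le4Nk\,\max_{i,l}|\det(v_i^*,v_l^*)| .
\]

\emph{Step 3: edges and faces.} An edge that meets $\Omega$ either crosses $\partial\Omega$ or ends at a vertex in $\Omega$. By Steps 1 and 2 and Lemma~\ref{lem:vertex}, the number of such edges is bounded independently of $\Omega$. So $V$ contains finitely many vertices and edges. If $S\cap V\ne\emptyset$, every face is adjacent to an edge, and each edge is adjacent to at most two faces.
\end{proof}

\subsection{Behavior at an arbitrary point of the support}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
Fix a point of $S$, which may belong to $\Sigma$ or to the boundary of a cell. We may assume that it is the origin. Put $a=\mu(\{0\})$. Let $B\subset\mathbb D$ be a small disk centered at $0$, such that $B^*=B\setminus\{0\}$ is disjoint from $\Sigma$. For a suitable integer $q\ge1$, the branches of $P=0$ over $B$ are meromorphic functions of $\zeta=z^{1/q}$.

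Call a branch \emph{tame} if $z\xi_j\to a$ as $\zeta\to0$. After shrinking $B$, there is $c>0$ such that in $B^*$
\begin{equation}\label{gap}
|z\xi_j-a|<c\ \text{ for tame branches},\qquad|z\xi_j-a|>2c\ \text{ for the others}.
\end{equation}
By Proposition~\ref{prop:finite} there are finitely many faces in all the cells together. So we may also assume that no face is contained in $\overline B$.

\emph{Step 1: only tame branches occur near $0$.} Let $E$ be the set of $z\in B^*$ where $|zC^\mu(z)-a|<c$. By \eqref{gap}, a tame and a non-tame branch differ by at least $c/|z|$. Hence \eqref{density} and \eqref{cacc} give $|D\chi_E|\le(2\pi/c)|z|\,\mu$ in $B^*$. Let $\mathcal V(\rho)$ be the essential variation of $\chi_E$ along the circle $|z|=\rho$. By \eqref{slice},
\begin{equation}\label{logfinite}
\int\mathcal V(\rho)\,\frac{d\rho}\rho\le\frac{2\pi}c\,\mu(B^*)<\infty,
\end{equation}
where $\rho$ runs from $0$ to the radius of $B$.

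A point $z_1\in B^*$ that lies in a face can be joined to $\partial B$ by a path inside this face. By \eqref{gap} and continuity, the part of the path before it first reaches $\partial B$ lies entirely in $E$ or entirely outside $E$. Therefore every circle $|z|=\rho>|z_1|$ in $B$ contains an open arc of the same type as $z_1$. If points of faces of both types accumulated at $0$, we would have $\mathcal V(\rho)\ge2$ for almost all $\rho$, contradicting \eqref{logfinite}.

Points of faces that belong to $E$ do accumulate at $0$. Otherwise $|C^\mu-a/z|\ge c/|z|$ a.e.\ near $0$. On the other hand, with $dA$ denoting area, dominated convergence gives
\[
\int_{|z|<\rho}\Bigl|C^\mu(z)-\frac az\Bigr|\,dA(z)\le\text{const}\cdot\rho\int_{x\ne0}\min\Bigl(1,\frac\rho{|x|}\Bigr)d\mu(x)=o(\rho),
\]
a contradiction. So after shrinking $B$ again, $C^\mu$ is a tame branch at every point of $B$ that lies in a face.

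\emph{Step 2: finitely many harmonic functions.} A tame branch has a primitive of the form $a\log z+G(\zeta)$, with $G$ holomorphic in the whole $\zeta$-disk. Consider
\[
\tilde u(\zeta)=u(\zeta^q)-aq\log|\zeta|,
\]
which is continuous in the punctured disk. For a cell $V$, the preimage of $V\cap B^*$ in the $\zeta$-disk is semialgebraic, so it has finitely many components. On each component, every function $u_j$ of the cell that corresponds to a tame branch has the form $aq\log|\zeta|+\re G(\zeta)+\text{const}$. On each of the finitely many faces, $u=u_j+\text{const}$.

It follows that there are finitely many distinct functions $H_1,\dots,H_p$, harmonic in the whole $\zeta$-disk, such that $\tilde u(\zeta)\in\{H_1(\zeta),\dots,H_p(\zeta)\}$ for $\zeta$ in a dense set. By continuity this holds for all $\zeta\ne0$.

\emph{Step 3: conclusion.} Let $Z=\bigcup_{i\ne j}\{H_i=H_j\}$. Near the origin, the zero set of a nonzero harmonic function is empty or is a finite union of analytic curves through the origin. So in a sufficiently small closed disk, $Z\setminus\{0\}$ consists of finitely many disjoint analytic half-arcs. Each runs from $0$ to the boundary, and $|\zeta|$ increases strictly along it.

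On each component of the complement of $Z\cup\{0\}$ in this disk, $\tilde u$ equals a single $H_i$, by connectedness. A half-arc lies in the support of $\Delta\tilde u$ if the functions on its two sides differ, and is disjoint from this support otherwise. Projecting by $z=\zeta^q$, we see that in a small closed disk $S$ consists of the origin and finitely many analytic arcs. Away from the origin it is locally a single arc.

The compact set $S$ is covered by the interiors of finitely many such disks, and this proves the first assertion. On the two sides of each arc, $C^\mu$ equals two different branches $\xi_i$ and $\xi_j$. Since $u$ is continuous, $u_i-u_j$ is constant along the arc. The formula for the density is \eqref{density}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $f$ has a mother body, then $a$ is its total mass, so $a\in\R$.

Conversely, let $a\in\R$. Since $P$ is irreducible and balanced, it is not divisible by $\xi$, so $b_0(0)=Q_0\ne0$ in \eqref{bl}. Letting $z\to\infty$ in $P(z,f(z))=0$ gives $b_0(a)=0$, and hence $a\ne0$. The polynomial $P(z,a\xi)$ is irreducible and balanced, and $f/a$ is a probability branch of it.

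By Theorem~\ref{thm:discrete}, weak compactness and Lemma~\ref{lem:variation}, there is a compactly supported probability measure $\mu$ such that $aC^\mu=f$ near infinity and $P(z,aC^\mu(z))=0$ a.e. By Theorem~\ref{thm:support}, its support is a finite union of points and analytic arcs. In each component of the complement, $aC^\mu$ is a holomorphic solution of $P=0$. Since $P$ is irreducible, this solution is an analytic continuation of $f$. Thus $a\mu$ is a mother body of $f$, and it is positive if $a>0$.
\end{proof}

\appendix

\section{Background material}\label{app}

\subsection{Partitions of finite perimeter}

Let $\chi_1,\dots,\chi_k$ be the characteristic functions of a measurable partition of a plane open set, and suppose that they have locally bounded variation. Let $\Ha$ denote length. There are Borel sets $\Gamma_{ij}=\Gamma_{ji}$, $i\ne j$, of locally finite length and disjoint for different pairs $\{i,j\}$, and unit vector fields $\nu_{ij}=-\nu_{ji}$ on them, such that
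\begin{equation}\label{cacc}
D\chi_j=\sum_{i\ne j}\nu_{ij}\,\Ha|_{\Gamma_{ij}} .
\end{equation}
See \cite[Theorems 3.59 and 4.17]{AFP}.

Let $\chi$ have locally bounded variation in a punctured disk $B^*$ centered at $0$, and let $\mathcal V(\rho)$ be its essential variation along $|z|=\rho$. The slicing theorem \cite[\S3.11]{AFP}, in polar coordinates, gives
\begin{equation}\label{slice}
\int\mathcal V(\rho)\,\frac{d\rho}\rho\le\int_{B^*}\frac{d|D\chi|}{|z|}.
\end{equation}

\subsection{Convex functions}\label{app:convex}

Let $g$ be convex on an open convex set. Its gradient is continuous on the set where it exists. The subdifferential at a point is the convex hull of the limits of gradients at points converging to it. It is compact and depends upper semicontinuously on the point, and its support function is the directional derivative of $g$. If $v$ and $v'$ are subgradients at $z$ and $z'$, then $\langle v-v',z-z'\rangle\ge0$. In particular, subdifferentials at different points have disjoint interiors. See \cite[\S\S23--25]{Ro}.

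\subsection{Semialgebraic sets}\label{app:semialg}

A semialgebraic set has finitely many connected components, each of them semialgebraic. In particular, a continuous branch of an algebraic function on a semialgebraic domain is a semialgebraic function. Every semialgebraic set is a finite disjoint union of submanifolds, each the image of an open cube under a semialgebraic analytic diffeomorphism. Given finitely many semialgebraic functions on $(0,1)^2$, there is $N$ such that every horizontal or vertical segment splits into at most $N$ intervals or points on which all of them have constant sign. See \cite[\S\S2.2--2.4 and Proposition 2.9.10]{BCR}.

\end{document}
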